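\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

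\title{A non-Gaussian scaling limit\\ for the $q$-SOS long-range chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the scaling limit of the integer-valued $q$-SOS long-range chain, the interface of length $N$ with energy $\beta\sum_{i\ne j}|\varphi(i)-\varphi(j)|^q/|i-j|^\alpha$, throughout its sub-diffusive window $2<\alpha<2+q/2$. For every $q\in[1,2)$, which includes the solid-on-solid model, and every $\beta\in(0,\infty)$, we prove that:
\begin{itemize}
\item Divided by $\beta^{-1/q}N^{(\alpha-2)/q}$, the chain converges to a random continuous function whose law depends only on $q$ and $\alpha$;
\item The real-valued chain has the same limit, so the integers are invisible at all temperatures;
\item The limit is not Gaussian. Its tangent process is a non-Gaussian self-similar process with stationary increments.
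\end{itemize}
The proof is non-perturbative. Its main tool is a new correlation inequality: the fluctuations of the chain are a convex function of any quadratic form added to the energy.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting and main results}

\subsubsection{The $q$-SOS long-range chain}

In the $q$-SOS long-range chain, any two heights attract each other through the potential $|x|^q$, with a strength which decays as the power $-\alpha$ of their distance. Coquille, Dario and Le Ny~\cite{CDL} proved polynomial lower bounds on its fluctuations for $\alpha>2$. When $2<\alpha<2+q/2$ their bound is sub-diffusive, and they asked for the true exponent. This article identifies the whole large-scale law of the chain in that window when the potential is convex.

\begin{definition}[Finite-volume $q$-SOS long-range chain]
Let $\mathbb V$ be $\Z$ or $\R$, let $\beta>0$, and let $J:\{1,2,\dots\}\to(0,\infty)$ satisfy $r^\alpha J(r)\to1$ as $r\to\infty$. The chain of length $N$ is the random function $\varphi:\Z\to\mathbb V$, equal to $0$ outside $\{-N,\dots,N\}$, whose density with respect to the counting or Lebesgue measure is proportional to
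\[
\exp\Big(-\beta\sum_{i\ne j}J(|i-j|)\,|\varphi(i)-\varphi(j)|^q\Big).
\]
We extend $\varphi$ to $\R$ by linear interpolation.
\end{definition}

The model of~\cite{CDL} is the case $\mathbb V=\Z$, $J(r)=r^{-\alpha}$. To describe the limit, let $\mathbb W_t$ be the law of $(2t)^{-1/2}$ times a standard Brownian bridge on $[-1,1]$, extended by $0$, and set
\[
\Pp_{t,\eps}(du)\ \propto\ \exp\Big(-\iint_{\{|x-y|\ge\eps\}}\frac{|u(x)-u(y)|^q}{|x-y|^\alpha}\,dx\,dy\Big)\,\mathbb W_t(du).
\]

\begin{theorem}[Scaling limit of the $q$-SOS long-range chain]\label{thm}
Let $q\in[1,2)$, $\alpha\in(2,2+q/2)$ and $H:=(\alpha-2)/q$. There is a random function $\Phi\in C([-1,1])$, whose law depends only on $q$ and $\alpha$, with the following properties.
\begin{enumerate}
\item[(a)] For all $\beta$ and $J$, and for both $\mathbb V=\Z$ and $\mathbb V=\R$, the functions $x\mapsto\beta^{1/q}(N+1)^{-H}\varphi((N+1)x)$ converge in law to $\Phi$ in $C([-1,1])$. Moreover
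\[
\Var[\varphi(0)]\sim\E[\Phi(0)^2]\;\beta^{-2/q}N^{\frac2q(\alpha-2)}\qquad\text{as }N\to\infty .
\]
\item[(b)] The law of $\Phi$ is symmetric and is characterised by the identities
\[
\E\big[e^{-(\int g\Phi)^2}\big]=\lim_{t\to0}\lim_{\eps\to0}\Pp_{t,\eps}\big[e^{-(\int gu)^2}\big],\qquad g\in C([-1,1]).
\]
\item[(c)] For some $c>0$ and all $x\ne y$, $\E\exp\big(c|\Phi(x)-\Phi(y)|/|x-y|^H\big)\le4$. For every $x\in(-1,1)$,
\[
\lim_{z\to\infty}z^{-2}\ln\Pp\big(|\Phi(x)|\ge z\big)=0 .
\]
In particular $\Phi(x)$ is neither constant nor Gaussian.
\end{enumerate}
\end{theorem}

Zooming in on $\Phi$ produces the process which takes the place of fractional Brownian motion for this model.

\begin{corollary}[The tangent process]\label{cor}
For every $x\in(-1,1)$, the processes $y\mapsto\eps^{-H}(\Phi(x+\eps y)-\Phi(x))$ converge in law, locally uniformly, as $\eps\to0$. The limit $\Xi$ does not depend on $x$. It is $H$-self-similar, has stationary increments, and is not Gaussian.
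\end{corollary}

\begin{remark}
Three comments are in order.
\begin{itemize}
\item The exponent $H\in(0,1/2)$ is the one for which an oscillation of width $r$ and height $r^H$ costs an energy of order one. The non-linearity is thus equally strong at every scale, and no averaging makes the energy quadratic. One may think of $\Phi$ as the Gibbs measure of the $q$-th power of a Gagliardo seminorm.
\item The factor $\beta^{-1/q}$ is the one dictated by homogeneity in the real-valued chain. The integer-valued chain therefore has no effective temperature, however large $\beta$ is.
\item We do not treat the non-convex range $q<1$: the assumption $q\ge1$ enters in Sections~\ref{sec:medium}, \ref{sec:trunc} and~\ref{sec:tight}. We also say nothing about $\alpha\le2$ or $\alpha\ge2+q/2$, and the proof gives no rate of convergence.
\end{itemize}
\end{remark}

\subsubsection{Summary of known and new results}

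The table concerns the integer-valued chain with $q\in[1,2)$ and $2<\alpha<2+q/2$, at an arbitrary temperature.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & \textsc{Earlier work} & \textsc{This article}\\ \hline
Shift-invariant Gibbs states & none~\cite{CELR} & \\ \hline
Variance of $\varphi(0)$ & between $cN^{2H}$ and $CN^{(2\alpha/q-2)\wedge1}$~\cite{CDL} & $\sim\E[\Phi(0)^2]\beta^{-2/q}N^{2H}$\\ \hline
Scaling limit & open & \textbf{exists, universal, non-Gaussian}\\ \hline
Effect of the integers & open & \textbf{none}\\ \hline
\end{tabular}
\end{center}

\subsection{Related results}

\begin{itemize}
\item For $q=2$, the fluctuation exponent was conjectured by Fr\"ohlich and Zegarlinski~\cite{FZ}. Garban~\cite{Gar} proved convergence to a fractional Gaussian field at high temperature, for particular couplings, and found that the temperature is not renormalised. He named this the \emph{invisibility of the integers}. The order of the variance at all temperatures is established in~\cite{CDL}. Chalhoub, Dario, Faipeur and Le Ny~\cite{CDFL} recently proved invisibility for the Gaussian chain in a random field.
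\item Betz, Schmidt and Sellke~\cite{BSS} consider Brownian motion reweighted by a long-range pair potential of the same type. They obtain sub-diffusive bounds in the same window of exponents.
\item For real-valued gradient models with short-range interactions, the scaling limit is Gaussian in a wide range of cases~\cite{NS,BS,BCS}, including the potential $|x|$~\cite{AW}. To our knowledge, no scaling limit was known in the setting of Theorem~\ref{thm}, even for real heights.
\item We borrow several tools. The Poisson form of the Gaussian decomposition follows Mukherjee and Varadhan~\cite{MV}. The FKG inequality for conductances was used by Buchholz~\cite{Buc} and Sellke~\cite{Sel}, and its input for lattice Gaussians goes back to~\cite{Gin,RSD}. Driving a birth-and-death process by a Poisson noise is classical~\cite{GK}. The blocks of Section~\ref{sec:integers} are adapted from~\cite[Section 3.1.2]{CDL}. Section~\ref{sec:delta} is a differential inequality in the style of~\cite{AG}, and the choice of a good range of scales in Section~\ref{sec:window} resembles De Giorgi's slicing argument.
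\end{itemize}

\subsection{Strategy of the proof}

Since all scales interact strongly, the difficulty is to show that the microscopic ones are forgotten. We write the chain as a Gaussian field with random conductances and measure its fluctuations by $F=\E[1-e^{-(\int gu)^2}]$, where $u$ is the rescaled interface. Three properties of $F$ are used.
\begin{enumerate}
\item[(i)] $F$ decreases when conductances are added or heights are forced to be integers (Lemma~\ref{lem:mono}). This is the principle behind the graph surgery of~\cite{CDL}.
\item[(ii)] $F$ is a \emph{convex} function of an added quadratic form (Proposition~\ref{prop:convex}). So replacing random conductances by their means decreases $F$, and the effect of an added form is at most its first-order effect.
\item[(iii)] A very large conductance has no more effect than moderate conductances spread around it (Lemma~\ref{lem:sat}).
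\end{enumerate}
We compare the chain with an auxiliary model in which the interactions shorter than a macroscopic length $\eps$ are replaced by a fractional Gaussian energy of strength $\Lambda$. For fixed $\eps$ this model has a continuum limit.
\begin{itemize}
\item The lower bounds: by (i), (ii) and (iii), the chain fluctuates at least as much as the auxiliary model, up to an error which is small for large $\Lambda$, \emph{uniformly in $\eps$}.
\item The upper bounds: by (ii), the first-order effects of disjoint ranges of scales have a bounded sum. Hence there is a very long range of scales on which the Gaussian energy can be added almost for free. This range screens the lattice, so the chain fluctuates at most as much as the auxiliary model \emph{for some $\eps$}.
\end{itemize}
As in the proof of Fekete's lemma, the two bounds force convergence.

\section{Definitions and preliminaries}

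\subsection{General notation}

We fix $q$ and $\alpha$ as in Theorem~\ref{thm} and put
\[
n:=N+1,\qquad \mathsf h:=\beta^{1/q}n^{-H},\qquad \zeta:=2+\tfrac q2-\alpha=\tfrac q2(1-2H)\in(0,1).
\]
We work with $u(x)=\mathsf h\,\varphi(nx)$. Gluing all points outside $(-1,1)$ into a \emph{root} turns $n^{-1}\Z$ into a cycle made of $2n$ \emph{bonds} of length $1/n$. The distance on this cycle is $\ell(x,y)=\min(|x-y|,d(x)+d(y))$, where $d$ is the distance to $\R\setminus(-1,1)$. A \emph{field} is a real function on the vertices which vanishes at the root.

An \emph{edge} $b=\{x,y\}$ is any pair of distinct vertices. We set $X_b(u)=u(x)-u(y)$ for some orientation, $\ell_b=\ell(x,y)$, and we let $[b]$ be a shortest arc from $x$ to $y$. The letter $e$ is reserved for bonds. For $K\in(0,\infty]$, define
\[
V_K(x):=\int_0^K(1-e^{-zx^2})\,z^{-1-q/2}\,dz,\qquad\text{so that}\qquad V_\infty(x)=a_q|x|^q
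\]
for a constant $a_q>0$. The energy of the chain is
\[
\cE=\sum_bw_bV_\infty(X_b),\qquad w_b:=a_q^{-1}n^{qH}\sum J(|i-j|),
\]
where the last sum runs over the pairs $(i,j)$ such that $\{i/n,j/n\}$ is mapped to $b$. The temperature now appears only in the constraint $u\in\mathsf h\Z$.

Sums over $r$ run over $r\in\{1,\frac12,\frac14,\dots\}$, and $b$ has \emph{scale} $r$ if $r/2<\ell_b\le r$. Since $J(k)\le Ck^{-\alpha}$ and $\alpha=2+qH$,
\begin{equation}\label{eq:count}
\sum_{b\ni x,\ b\text{ of scale }r}w_b\le Cn^{-1}r^{-1-qH}\qquad\text{for every vertex $x$ other than the root.}
\end{equation}
Thus the edges of scale $r$ have total weight at most $Cr^{-1-qH}$, and for every bond $e$,
\begin{equation}\label{eq:count2}
\sum_{b:\,e\in[b]}w_b\le Cn^{qH},\qquad \sum_{b:\,e\in[b],\ \ell_b\le\eps}w_b\ell_b^{q/2}\le C\eps^\zeta .
\end{equation}

We use the two quadratic forms
\[
\cD:=n\sum_eX_e^2,\qquad \cS:=\sum_bw_b\,\ell_b^{(q-2)H}X_b^2 .
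\]
Subscripts, as in $\cE_{\ge\eps}$ or $\cS_{[\eps',\eps)}$, restrict the lengths $\ell_b$. We write $\widetilde\cE_\eps$ for the part of $\cE$ which comes from pairs with $|i-j|\ge\eps n$. Its weights lie between those of $\cE_{\ge\eps}$ and $\cE$.

\begin{lemma}\label{lem:sob}
Let $[u]^2:=n^{-2}\sum_{x\ne y\in n^{-1}\Z}(u(x)-u(y))^2|x-y|^{-2-2H}$. Then $c[u]^2\le\cS(u)\le C[u]^2$, and $X_b^2\le C\ell_b^{2H}\cS$ for every edge $b$.
\end{lemma}

\begin{proof}
The lower bound follows from $\ell(x,y)\le|x-y|$ and $J(k)\ge ck^{-\alpha}$. For the upper bound, only the pairs with $|x-y|>\ell(x,y)=d(x)+d(y)$ need attention. They contribute at most $Cn^{-1}\sum_{|x|<1}u(x)^2d(x)^{-1-2H}$, which is bounded by the terms of $C[u]^2$ with $|y|\ge1$. Finally, by Jensen's inequality, the averages of $u$ over two nested intervals of lengths comparable to $r$ differ by at most $Cr^H[u]$. Summing over dyadic $r$ gives $|u(x)-u(y)|\le C|x-y|^H[u]$. We apply this directly or through the root.
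\end{proof}

\subsection{Gaussian decomposition}

A \emph{model} is an energy $\cH=Q+\cE'$, where $Q$ is a non-negative quadratic form and $\cE'=\sum_bw_b'V_{K_b}(X_b)$ with $w'_b\ge0$. We assume that $Q$ is positive definite or that $\cE'$ is a positive multiple of $\cE$. Its Gibbs measure, proportional to $e^{-\cH}$, is taken on all real fields or on a lattice of fields. Given a linear form $L$, we set
\[
f:=1-e^{-L^2},\qquad F[\cH]:=\text{the expectation of $f$ for real fields},
\]
and $F^\Z[\cH]$ is the same expectation for $\mathsf h\Z$-valued fields. Unless stated otherwise, $L(u)=n^{-1}\sum_xg(x)u(x)$ for a fixed $g\in C([-1,1])$. Along a smooth family of models, $\frac{d}{d\tau}F[\cH_\tau]=-\Cov(f,\partial_\tau\cH_\tau)$.

Under a measure $\nu_0$, let the edges carry independent Poisson processes of \emph{atoms} with intensities $w_b'z^{-1-q/2}\mathbf 1_{z<K_b}\,dz$. Let $\lambda_b$ be the sum of the atoms on $b$, and put $Q_\lambda:=Q+\sum_b\lambda_bX_b^2$. Then $e^{-\cH}=\nu_0[e^{-Q_\lambda}]$. We couple the atoms and the field with the weight $e^{-Q_\lambda(u)}$, and call $\nu$ the resulting law of the atoms. The following facts are immediate.
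\begin{itemize}
\item Given the atoms on some set of edges, $u$ follows the model in which the potentials of these edges are replaced by $\lambda_bX_b^2$. Given all the atoms, a real field is Gaussian with covariance $(2Q_\lambda)^{-1}$. Writing $R_Q(L):=\sup_vL(v)^2/Q(v)$, we have $\E_\lambda[e^{-L^2}]=(1+R_{Q_\lambda}(L))^{-1/2}$.
\item Given $u$, the atoms are Poisson with intensities $w_b'z^{-1-q/2}e^{-zX_b(u)^2}\mathbf 1_{z<K_b}\,dz$.
\item The density of $\nu$ with respect to $\nu_0$ is proportional to $Z(Q_\lambda)$, the integral or sum of $e^{-Q_\lambda}$. It decreases in $\lambda$, so by Harris' inequality $\nu[\psi]\le\nu_0[\psi]$ for increasing $\psi$.
\item If all $K_b$ are infinite and $s_b\ge0$, then under $\nu_0$ the sum $\sum_bs_b\lambda_b$ has the law of $m^{2/q}\mathsf S$, where $m=\sum_bw'_bs_b^{q/2}$ is called its \emph{parameter}. Here $\mathsf S$ is a fixed positive $q/2$-stable variable, so $\Pp(\mathsf S>y)\le Cy^{-q/2}$ and $\Pp(\mathsf S\le y)>0$ for all $y>0$.
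\end{itemize}

\subsection{Monotonicity in the conductances}

We use the FKG inequality in the following form~\cite{FKG,KR}: a probability measure with a log-supermodular density with respect to a product measure on $\R^k$ makes increasing functions positively correlated.

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item[(i)] The measure $\nu$ satisfies the FKG inequality.
\item[(ii)] For real or lattice fields, the expectation of $f$ decreases when $Q$, the $w'_b$ or the $K_b$ increase, and when the field is conditioned on linear constraints. For real fields, the same holds for every bounded increasing function of $|L|$.
\item[(iii)] $F^\Z[\cH]\le F[\cH]$, and the expectation of $e^L$ is smaller for $\mathsf h\Z$-valued fields than for real fields.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u,u'$ be independent with weight $e^{-Q}$ on a lattice $\Gamma$. Then $u+u'$ and $u-u'$ are i.i.d.\ given their common class modulo $2\Gamma$. For real fields they are i.i.d. Hence, for any linear forms $L$ and $L'$,
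\[
2\Cov(L^2,L'^2)=\E\big[(LL')(u+u')\,(LL')(u-u')\big]\ge0 .
\]
So the mixed derivative of $\ln Z$ along two non-negative forms is non-negative. This proves (i), and shows that $\E_Q[e^{-A}]=Z(Q+A)/Z(Q)$ increases with $Q$ for every form $A\ge0$.

Let $\psi=e^{-L^2}$ or, for real fields, any bounded decreasing function of $|L|$. Then $\E_Q[\psi]$ increases with $Q$, and (i) gives
\[
\E[\psi e^{-A}]=\nu\big[\E_{Q_\lambda+A}[\psi]\,\E_\lambda[e^{-A}]\big]\ge\nu\big[\E_\lambda[\psi]\,\E_\lambda[e^{-A}]\big]\ge\E[\psi]\,\E[e^{-A}].
\]
Each operation in (ii) multiplies the weight by a mixture, or a limit, of such factors $e^{-A}$.

For (iii), Poisson summation shows that the ratio $\Theta(Q)$ of the lattice and real partition functions is proportional to $\sum_{k\in\Gamma^*}e^{-\pi^2R_Q(k)}$, which increases with $Q$. It also shows that $\sum_{u\in\Gamma}e^{-Q(u-v)}$ is largest at $v=0$. With $\nu$ and $\E_\lambda$ referring to real fields, we obtain
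\[
\E^\Z[e^{-L^2}]\ge\frac{\nu[\Theta(Q_\lambda)\,\E_\lambda e^{-L^2}]}{\nu[\Theta(Q_\lambda)]},\qquad
\E^\Z[e^{L}]\le\frac{\nu[\Theta(Q_\lambda)\,\E_\lambda e^{L}]}{\nu[\Theta(Q_\lambda)]} .
\]
Now apply (i): $\E_\lambda e^{-L^2}$ increases with $\lambda$ and $\E_\lambda e^L$ decreases.
\end{proof}

The next lemma is the infinitesimal form of monotonicity. Let $\E_\Sigma$ denote the centred Gaussian expectation with covariance $\Sigma$. For a function $G$ of polynomial growth and a field $v$, put
\[
\mathsf D_vG(\Sigma):=\frac{d}{dh}\Big|_{h=0}\E_{\Sigma+h\,v\otimes v}[G].
\]

\begin{lemma}\label{lem:cone}
Consider a real model with $Q$ positive definite. If $\mathsf D_vG(\Sigma)\ge0$ for all $v$ and all $0<\Sigma\le(2Q)^{-1}$, then $\Cov(f,G)\ge0$.
\end{lemma}

\begin{proof}
On this convex set of covariances, $\E_\Sigma[G]$ is bounded and increasing. Thus $\E_\lambda[G]$ and $\E_\lambda[f]$ both decrease in $\lambda$, and are positively correlated under $\nu$. The conditional covariance given $\lambda$ equals $\E_\lambda[e^{-L^2}]\,(\E_{Q_\lambda}[G]-\E_{Q_\lambda+L^2}[G])$, which is non-negative as well.
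\end{proof}

For a quadratic form $A$ we have $\mathsf D_vA=A(v)$, so $\Cov(f,A)$ is increasing in $A$. Writing $\Sigma_{ab}=\E_\Sigma[X_aX_b]$, we also have $\E_\Sigma[V_K(X_b)]=h_K(\Sigma_{bb})$, where
\begin{equation}\label{eq:h}
h_K'(\sigma)=\int_0^Kz^{-q/2}(1+2z\sigma)^{-3/2}\,dz .
\end{equation}

\subsection{Convexity in the conductances}

\begin{proposition}[Convexity]\label{prop:convex}
For every $\cE'$ and $L$, the map $Q\mapsto F[Q+\cE']$ is convex on positive definite forms.
\end{proposition}

We shall build the conductances from a noise which does not depend on $Q$, in such a way that each of them is concave in $Q$. For $y>0$ and $\mathsf c\in(0,\infty]$, define $\Psi=\Psi_K(y,\mathsf c)\in(0,K)$ by
\[
\int_\Psi^Kz^{-1-q/2}(1+z/\mathsf c)^{-1/2}\,dz=y .
\]

\begin{lemma}\label{lem:psi}
The function $\mathsf c\mapsto\Psi_K(y,\mathsf c)$ is increasing and concave, and is bounded by $Cy^{-2/q}$.
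\end{lemma}

\begin{proof}
The bound is clear. Put $\tau=\ln\mathsf c$, $\phi(x,\tau)=e^{-qx/2}(1+e^{x-\tau})^{-1/2}$ and $p(x,\tau)=\frac12(1+e^{\tau-x})^{-1}\in(0,\frac12)$. Then
\[
\phi_\tau=p\phi,\qquad\phi_x=-(\tfrac q2+p)\phi,\qquad p_x=-p_\tau=p(1-2p).
\]
Let $x(\tau)=\ln\Psi$ and $\theta=x'(\tau)$. Below, integrals are over $(x(\tau),\ln K)$ and all other terms are evaluated at $x(\tau)$. Differentiating $\int\phi=y$ gives $\phi\theta=\int p\phi$. Thus $\theta>0$, and $\theta\le1$ because $\int p\phi\le-\int\phi_x\le\phi$. Differentiating once more,
\[
\mathsf c^2\Psi''/\Psi=\theta'+\theta^2-\theta=I-(1+2p)\theta+A\theta^2,\qquad I:=\frac1\phi\int p(3p-1)\phi,\quad A:=1+\tfrac q2+p .
\]
If $A\theta\le p$, this is negative since $I\le\theta/2$. If $A\theta>p$, we use the identity $p(3p-1)\phi=-(p\phi)_x-\frac q2p\phi$, which gives $I\le p-\frac q2\theta$. The expression is then at most $(1-\theta)(p-A\theta)\le0$.
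\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Assume $L\ne0$. Take a Poisson process of points $i=(b_i,y_i,t_i,\tau_i)$ with intensity $w'_b\,dy\,dt\,e^{-\tau}d\tau$, where $y,\tau>0$ and $t\in\R$. The point $i$ is \emph{alive} during $(t_i,t_i+\tau_i)$. Given numbers $z=(z_i)$, set
\[
Q^z(t):=Q+\sum_{i\text{ alive at }t}z_iX_{b_i}^2,\qquad
T(z)_i:=\Psi_{K_{b_i}}\big(y_i,\,1/R_{Q^z(t_i)}(X_{b_i})\big).
\]
We only use families with $z_i\le Cy_i^{-2/q}$. As $2/q>1$, the sum is then almost surely finite at time $0$ and at all the times $t_i$. The map $T$ is increasing, so $T^k(0)$ increases to a limit $z^*$.

The effective conductance $1/R_A(X)=\min\{A(v):X(v)=1\}$ is a concave increasing function of the form $A$. By Lemma~\ref{lem:psi} and induction on $k$, every $T^k(0)_i$ is a concave function of $Q$, and so is $z_i^*$. As $\mathsf c\mapsto(1+1/\mathsf c)^{-1/2}$ is concave and increasing, $(1+R_{Q^{z^*}(0)}(L))^{-1/2}$ is concave in $Q$. It remains to show that $Q^{z^*}(0)$ has the law of $Q_\lambda$ under $\nu$.

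Let $T_m(z)_i:=T(z)_i\mathbf 1_{\{T(z)_i>1/m\}}$. Only points with bounded $y_i$ matter for $T_m$. They arrive at a finite rate, and there are arbitrarily early times at which none of them is alive. Hence $T_m^k(0)$ converges to a limit $z^m$, obtained by treating the births in order after such a time. This is a stationary birth-and-death process. Atoms die at rate $1$, and when the current form is $A$, an atom $z\in(1/m,K_b)$ is born on $b$ at rate
\[
w'_bz^{-1-q/2}\big(1+zR_A(X_b)\big)^{-1/2}dz=w'_bz^{-1-q/2}\,\frac{Z(A+zX_b^2)}{Z(A)}\,dz .
\]
By detailed balance and the regeneration just described, its unique stationary law is the analogue $\nu_m$ of $\nu$ in which atoms smaller than $1/m$ are omitted. By dominated convergence, $\nu_m\to\nu$. On the other hand, induction on $k$ and monotone convergence give $T_m^k(0)\uparrow T^k(0)$ as $m\to\infty$. Exchanging the two increasing limits yields $z^m\uparrow z^*$, which identifies the law of $Q^{z^*}(0)$.
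\end{proof}

We record two consequences. With covariances taken in the real model $Q+\cE'$, and for any form $A\ge0$,
\begin{equation}\label{eq:tangent}
F[Q+A+\cE']\ge F[Q+\cE']-\Cov(f,A),\qquad\qquad\Cov(f,Q)\le2 .
\end{equation}
The first is the tangent inequality. The second is the tangent inequality for $-Q/2$, together with $0\le F\le1$.

\subsection{Continuum limits with a cutoff}

\begin{lemma}\label{lem:cont}
Fix $\eps>0$ and let $\cE'$ be $\cE_{\ge\eps}$ or $\widetilde\cE_\eps$. If random fields $u_n$ converge in law in $C([-1,1])$, then $\E[f(u_n)e^{-\cE'(u_n)}]/\E[e^{-\cE'(u_n)}]$ converges, and its limit depends on the sequence only through the limiting law.
\end{lemma}

\begin{proof}
If $v_n\to v$ uniformly, then $L(v_n)\to\int gv$. The Riemann sum $\cE'(v_n)$ converges to the integral of $|v(x)-v(y)|^q|x-y|^{-\alpha}$ over $\{\ell(x,y)\ge\eps\}$ or $\{|x-y|\ge\eps\}$. Conclude by Skorokhod's representation and bounded convergence.
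\end{proof}

In particular,
\[
\cB(t,\eps):=\Pp_{t,\eps}\big[1-e^{-(\int gu)^2}\big]=\lim_{n\to\infty}F[t\cD+\widetilde\cE_\eps].
\]
By Lemma~\ref{lem:mono}, this is decreasing in $t$ and increasing in $\eps$. We may therefore define
\[
\cB:=\lim_{t\to0}\lim_{\eps\to0}\cB(t,\eps)=\sup_t\inf_\eps\cB(t,\eps).
\]
The next lemma constructs the auxiliary model.

\begin{lemma}\label{lem:aux}
Fix $\delta,\Lambda,\eps>0$. There is a number $\cR(\delta,\Lambda,\eps)$ such that
\[
F\big[\delta\cS+\Lambda\cS_{[\eps',\eps)}+t\cD+\cE_{\ge\eps}\big]\to\cR(\delta,\Lambda,\eps)
\]
along any sequences $n\to\infty$, $\eps'\to0$, $t\to0$ with $\eps',t\ge0$.
\end{lemma}

\begin{proof}
Call $Q_n$ the quadratic part. By Lemma~\ref{lem:cont}, it is enough to show that the Gaussian fields with weights $e^{-Q_n}$ have a limit which does not depend on the sequences. They are tight by Lemma~\ref{lem:sob} and Kolmogorov's criterion. For any continuous $g$, the variance of $L$ is $\frac12\sup_v\{2L(v)-Q_n(v)\}$. Let
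\[
Q_\infty(v):=a_q^{-1}\iint\big(\delta+\Lambda\mathbf 1_{\ell(x,y)<\eps}\big)\,\ell(x,y)^{(q-2)H}\,\frac{(v(x)-v(y))^2}{|x-y|^\alpha}\,dx\,dy .
\]
If $v\in C_c^\infty(-1,1)$, then $Q_n(v)\to Q_\infty(v)$. Indeed $t\cD(v)\to0$, and by~\eqref{eq:count} the edges shorter than $r$ contribute $O(r^{1-2H})$ to $\cS(v)$. Conversely, the maximisers $v_n$ satisfy $Q_n(v_n)=L(v_n)$, so they are uniformly H\"older by Lemma~\ref{lem:sob}. By Fatou's lemma, $Q_\infty(v)\le\liminf Q_n(v_n)$ along any subsequence with a uniform limit $v$.

As in Lemma~\ref{lem:sob}, $Q_\infty$ is comparable to the squared seminorm of the Sobolev space $W^{1/2+H,2}(\R)$ on functions which vanish outside $(-1,1)$. By dilation and mollification, $C_c^\infty(-1,1)$ is dense among these functions. So the variance converges to $\frac12\sup\{2\int gv-Q_\infty(v):v\in C_c^\infty(-1,1)\}$.
\end{proof}

\subsection{Convention for constants}

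The constants $c$ and $C$ depend only on $q$, $\alpha$, $J$ and $g$, and their values change between occurrences. We write $C_t$ for a constant which may also depend on $t$. No constant depends on $n$.

\section{Convergence of the linear statistics}

This section proves the following statement.

\begin{proposition}\label{prop:main}
For every $g\in C([-1,1])$, both $F^\Z[\cE]$ and $F[\cE]$ converge to $\cB$ as $n\to\infty$.
\end{proposition}

\subsection{The lower bounds}

A \emph{clock} is a family $s=(s_e)$ of positive numbers indexed by the bonds. We set $\cD_s:=\sum_eX_e^2/s_e$ and $\bar s(x):=\sum_{e\subset[-1,x]}s_e$, interpolated linearly. The Gaussian field with weight $e^{-\cD_s}$ is $2^{-1/2}$ times a Brownian bridge of duration $\bar s(1)$, read at the times $\bar s(x)$. We call $s$ \emph{$(t,\rho)$-regular} if $s_e\le1/(tn)$ for all $e$ and $\bar s(1)\ge(2-\rho)/t$.

\subsubsection{Removing the integer constraint}\label{sec:integers}

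\begin{lemma}\label{lem:int}
Let $t>0$ and $\rho\in(0,\frac12]$. For all sufficiently small $\eps'>0$,
\[
\liminf_nF^\Z[\cE]\ge\liminf_n\ \inf_{s\ (t,\rho)\text{-regular}}F[\cD_s+\cE_{\ge\eps'}]-\rho .
\]
\end{lemma}

\begin{proof}
Let $\mathsf A\ge1$, and let $\mathsf v$ be the variance of the law on $\Z$ proportional to $e^{-\mathsf Ak^2}$. Put $m:=\lfloor2t\mathsf vn\mathsf h^2\rfloor$. Since $0<H<1/2$, we have $m\to\infty$ and $m/n\to0$. Cut $[-1,1]$ into blocks of $m$ bonds, leaving out a shorter remainder, and call the first bond of each block its \emph{gate}. An arc $[b]$ contains at most $1+n\ell_b/m$ gates. For a gate $e$, define
\[
C_e:=\mathsf h^2\sum_{b:\,e\in[b],\ \ell_b<\eps'}(1+n\ell_b/m)\,\lambda_b ,
\]
and call the gate and its block \emph{good} if $C_e\le\mathsf A$. By~\eqref{eq:count2}, for large $n$, the parameter of $C_e$ is at most $C\beta+C(\eps')^\zeta(t\mathsf v)^{-q/2}$. Choosing $\mathsf A$ large and then $\eps'$ small, we get $\nu(C_e>\mathsf A)\le\rho^2/4$. So with probability at least $1-\rho$, the proportion of blocks which are not good is at most $\rho/4$.

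Condition on the atoms of the edges shorter than $\eps'$, and assume that this event occurs. Impose $X_e=0$ on every bond which is not a good gate. For such fields, the Cauchy--Schwarz inequality gives
\[
\sum_{\ell_b<\eps'}\lambda_bX_b^2\le\mathsf A\mathsf h^{-2}\sum_{\text{good gates }e}X_e^2 .
\]
By Lemma~\ref{lem:mono}, the conditional expectation of $f$ is at least its value in the following model. The increments of $u/\mathsf h$ across the good gates are i.i.d.\ with law proportional to $e^{-\mathsf Ak^2}$ and conditioned to have sum $0$, the other increments vanish, and the result is reweighted by $e^{-\cE_{\ge\eps'}}$.

Set $s_e=1/(tn)$ in good blocks and $s_e=1/(tn^2)$ elsewhere. This clock is $(t,\rho)$-regular for large $n$. By the choice of $m$, the number of good gates to the left of $x$, multiplied by $\mathsf h^2\mathsf v$, equals $\bar s(x)/2+o(1)$ uniformly. We now use Liggett's theorem~\cite{Lig}: a centred aperiodic random walk on $\Z$ with finite variance, conditioned to return to $0$ and rescaled diffusively, converges to a Brownian bridge.

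Take any sequence of environments as above. The functions $\bar s$ are $1/t$-Lipschitz, so they converge uniformly along a subsequence. Along it, the conditioned walk and the Gaussian field with weight $e^{-\cD_s}$ have the same limit. By Lemma~\ref{lem:cont}, the conditional expectation of $f$ is therefore at least $F[\cD_s+\cE_{\ge\eps'}]-o(1)$, uniformly in the environment.
\end{proof}

\subsubsection{Removing the intermediate edges}\label{sec:medium}

The clock in Lemma~\ref{lem:int} is only close to uniform, and $\eps'$ depends on $\rho$. The next lemma makes the cutoff independent of $\rho$.

\begin{lemma}\label{lem:medium}
Let $t>0$, and let $\eps$ be small enough depending on $t$. For all $\eps'<\eps$ and every $(t,\frac12)$-regular clock $s$,
\[
F[\cD_s+\cE_{\ge\eps'}]\ge F[2\cD_s+\cE_{\ge\eps}]-C_t\eps^\zeta .
\]
\end{lemma}

\begin{proof}
We work in the model $\cD_s+\cE_{\ge\eps'}$. For an arc $I$ write $s_I=\sum_{e\in I}s_e$, and put $s_b=s_{[b]}\le\ell_b/t$. By the Cauchy--Schwarz inequality,
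\begin{equation}\label{eq:surgery}
\sum_b\lambda_bX_b^2\le\sum_eT_e\,\frac{X_e^2}{s_e},\qquad T_e:=\sum_{b:\,e\in[b]}s_b\lambda_b .
\end{equation}
Let $\gamma:=\frac12-\frac\zeta4<\frac q2$. The parameter of $T_e$ is at most $C_t$ by~\eqref{eq:count2}, so $\nu[(1+T_e)^\gamma]\le C_t$. The two arcs $I$ which join the endpoints of $b$ both satisfy $s_I\ge s_b/2$. The series and parallel laws and Jensen's inequality give
\[
R_{Q_\lambda}(X_b)^{-\gamma}\le\sum_I\Big(\sum_{e\in I}\frac{s_e}{1+T_e}\Big)^{-\gamma}\le\sum_Is_I^{-1-\gamma}\sum_{e\in I}s_e(1+T_e)^\gamma .
\]
It follows that $\E[e^{-zX_b^2}]=\nu[(1+zR_{Q_\lambda}(X_b))^{-1/2}]\le C_t(zs_b)^{-\gamma}$. In the variable $y=zs_b$, the mean intensity of the atoms on $b$ is thus at most
\[
C_t\,w_b\ell_b^{q/2}\,y^{-1-q/2}\min(1,y^{-\gamma})\,dy .
\]

Consider the edges with $\eps'\le\ell_b<\eps$, and call an atom on such an edge \emph{large} if $y>\ell_b^{-2}$. As $q\ge1$, the expected number of large atoms is at most $C_t\sum_{r\le2\eps}r^{\zeta-1+q}\le C_t\eps^\zeta$. Let $\lambda'_b$ be the sum of the atoms on $b$ which are not large. Since $q/2+\gamma\ge1-\zeta/4$, we have $s_b\,\nu[\lambda_b']\le C_tw_b\ell_b^{q/2-\zeta/2}$. By~\eqref{eq:count} and the argument for~\eqref{eq:surgery},
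\[
\sum_{\eps'\le\ell_b<\eps}\nu[\lambda'_b]X_b^2\le C_t\eps^{\zeta/2}\cD_s\le\cD_s .
\]
Condition on the atoms of these edges. Replacing $\lambda_b$ by $\lambda_b'$ changes $F$ by at most the probability that a large atom exists. By Proposition~\ref{prop:convex} and Jensen's inequality, replacing $\lambda'_b$ by its mean can only decrease $F$. Lemma~\ref{lem:mono} completes the proof.
\end{proof}

\begin{proposition}\label{prop:lower1}
$\liminf_nF^\Z[\cE]\ge\cB$.
\end{proposition}

\begin{proof}
Fix $t$ and a small $\eps$. By Lemmas~\ref{lem:int}, \ref{lem:medium} and~\ref{lem:mono}, for every $\rho\le\frac12$,
\[
\liminf_nF^\Z[\cE]\ge\liminf_n\ \inf_{s\ (t,\rho)\text{-regular}}F[2\cD_s+\widetilde\cE_\eps]-\rho-C_t\eps^\zeta .
\]
Along any sequence with $n\to\infty$ and $\rho\to0$, the function $\bar s(x)$ converges uniformly to $(x+1)/t$. By Lemma~\ref{lem:cont}, the right-hand side therefore tends to $\cB(2t,\eps)-C_t\eps^\zeta$ as $\rho\to0$. Let $\eps\to0$ and then $t\to0$.
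\end{proof}

\subsubsection{Truncating the large conductances}\label{sec:trunc}

We now bound $\cB$ from below by the auxiliary model. We wish to replace the short conductances by their means, uniformly in $t$, but for $q=1$ these means are infinite. So we first truncate the atoms. Fix $t,\delta\in(0,1]$ and $K\ge1$, and set
\[
Q:=t\cD+\delta\cS,\quad\kappa(r):=r^{-2H}+\frac tr,\quad\kappa_b:=\kappa(\ell_b),\quad k_b:=w_b\kappa_b^{1-q/2},\quad\cE^K:=\sum_bw_bV_{K\kappa_b}(X_b).
\]
In this subsection, constants do not depend on $t$, $\delta$ or $K$. As $q\ge1$, in the model $Q+\cE^K$ we have
\begin{equation}\label{eq:mean}
\nu[\lambda_b]\le\nu_0[\lambda_b]\le CK^{1/2}k_b .
\end{equation}
Moreover, for every $\eps>0$,
\begin{equation}\label{eq:kb}
\sum_{\ell_b<\eps}k_bX_b^2\le C(\cS_{<\eps}+t\cD).
\end{equation}
Indeed, let $r_t=t^{1/(1-2H)}$. If $\ell_b\ge r_t$, then $k_b\le2w_b\ell_b^{(q-2)H}$. If $\ell_b<r_t$, then $k_bX_b^2\le2t^{1-q/2}w_b\ell_b^{q/2}\sum_{e\in[b]}nX_e^2$. By~\eqref{eq:count2}, the latter edges contribute at most $Ct^{1-q/2}r_t^\zeta\cD=Ct\cD$.

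Each edge $a$ has an endpoint $x_a$ at distance at least $\ell_a/2$ from the root. We define the bump $\chi_a(x):=(1-2\ell(x,x_a)/\ell_a)_+$ and orient $a$ so that $X_a(\chi_a)=1$. With $\eta:=\min(H,\zeta/2)$, put
\[
\omega_{ab}:=\min\Big(\frac{\ell_a}{\ell_b},\frac{\ell_b}{\ell_a}\Big)^\eta\mathbf 1_{\{X_b(\chi_a)\ne0\}},\qquad
\cW_a:=\kappa_aX_a^2+\sum_b\omega_{ab}k_bX_b^2+\frac{t^2}{\ell_a\kappa_a}\sum_{e:\,X_e(\chi_a)\ne0}nX_e^2 .
\]
The form $\cW_a$ measures the energy near $a$ at scales comparable to $\ell_a$. Below, $A(\cdot,\cdot)$ is the bilinear form associated with a quadratic form $A$.

\begin{lemma}\label{lem:W}
For every edge $a$, with $\chi=\chi_a$, and for all $b$ and $v$:
\begin{enumerate}
\item[(i)] $Q(\chi)+\sum_bk_bX_b(\chi)^2\le C\kappa_a$;
\item[(ii)] $|Q(\chi,v)|+|\cW_a(\chi,v)|+\sum_bk_b|X_b(\chi)X_b(v)|\le C\sqrt{\kappa_a\cW_a(v)}$;
\item[(iii)] $|X_b(\chi)|\,(\kappa_b/\kappa_a)^{1/2}\le C\omega_{ab}$.
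\end{enumerate}
In addition, $\sum_aw_a\kappa_a^{-q/2}\,\cW_a\le C(\cS+t\cD)$.
\end{lemma}

\begin{proof}
We have $|X_b(\chi)|\le2\min(1,\ell_b/\ell_a)$. Also $\kappa(r)\le\kappa_a\ell_a/r$ for $r\le\ell_a$, and $\kappa(r)\le\kappa_a(\ell_a/r)^{2H}$ for $r\ge\ell_a$. This gives (iii).

By~\eqref{eq:count}, the edges of scale $r$ with $X_b(\chi)\ne0$ have total weight at most $C\ell_ar^{-1-qH}$. Since $\ell_a^{-qH}\le\kappa_a^{q/2}$, their contribution to $\sum_bk_bX_b(\chi)^2$ is at most $C\kappa_a(r/\ell_a)^\zeta$ if $r\le\ell_a$, and at most $C\kappa_a\ell_a/r$ if $r\ge\ell_a$. As $\eta<\zeta<1$, we get
\[
\sum_{b:\,X_b(\chi)\ne0}k_bX_b(\chi)^2/\omega_{ab}\le C\kappa_a .
\]
We also have $t\cD(\chi)\le Ct/\ell_a\le C\kappa_a$, and the coefficients of $\cS$ are at most $k_b$. This proves (i) and the bound $\cW_a(\chi)\le C\kappa_a$. Item (ii) follows by the Cauchy--Schwarz inequality.

For the last claim, fix $b$. By~\eqref{eq:count}, the edges $a$ of scale $r$ with $X_b(\chi_a)\ne0$ have total weight at most $Cr^{-qH}$. As $\kappa_a^{-q/2}\le\ell_a^{qH}$, this yields $\sum_aw_a\kappa_a^{-q/2}\omega_{ab}\le C$. The first two terms of $\cW_a$ are then handled by~\eqref{eq:kb}. In the third, the total coefficient of $tnX_e^2$ is at most $C\sum_ry_r(1+y_r)^{-1-q/2}\le C$, where $y_r=tr^{2H-1}$.
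\end{proof}

\begin{lemma}[Saturation]\label{lem:sat}
For every edge $a$ and every $z>0$,
\[
F[Q+zX_a^2+\cE^K]\ge F[Q+CK^{2/3}\cW_a+\cE^K]-C\ell_a^{1+H}.
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_a$ and $\mu=K^{2/3}$, and let $M\ge1$ be a large constant. For $\tau\in(0,1]$, set
\[
z_\tau:=M\mu\kappa_a\tau^{-2},\qquad Q_\tau:=Q+z_\tau X_a^2+\tau\mu\cW_a,\qquad\cH_\tau:=Q_\tau+\cE^K .
\]
The vector field $u\mapsto X_a(u)\chi$ has divergence $1$. Integrating by parts in the model $\cH_\tau$, we find that $G:=X_a\,\partial_\chi\cH_\tau$ satisfies
\begin{equation}\label{eq:ibp}
\Cov(f,G)=\E[X_a\,\partial_\chi f]\le|L(\chi)|\,\E|X_a|\le C\ell_az_\tau^{-1/2}\le C\tau\ell_a^{1+H}.
\end{equation}

Let $h_b=h_{K\kappa_b}$. Gaussian integration by parts gives $\E_\Sigma[X_aV'_{K\kappa_b}(X_b)]=2\Sigma_{ab}h_b'(\Sigma_{bb})$. With $x=X_a(v)$, we deduce that
\[
\mathsf D_vG=2z_\tau x^2+2x\,(Q+\tau\mu\cW_a)(\chi,v)+2\sum_bw_bX_b(\chi)\Big(h_b'(\Sigma_{bb})\,xX_b(v)+h_b''(\Sigma_{bb})\,\Sigma_{ab}X_b(v)^2\Big).
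\]
Formula~\eqref{eq:h} shows that $h_b'\le C(K\kappa_b)^{1-q/2}$ and $\sqrt\sigma\,|h_b''(\sigma)|\le C(K\kappa_b)^{(3-q)/2}$. If $\Sigma\le(2Q_\tau)^{-1}$, then $|\Sigma_{ab}|\le(\Sigma_{bb}/z_\tau)^{1/2}$. Using $q\ge1$ and $K\mu^{-1/2}=\mu$, we obtain
\[
w_bh_b'(\Sigma_{bb})\le C\mu k_b,\qquad w_b|h_b''(\Sigma_{bb})\Sigma_{ab}|\le C\tau\mu M^{-1/2}k_b(\kappa_b/\kappa_a)^{1/2}.
\]
By Lemma~\ref{lem:W} and Young's inequality,
\begin{align*}
\mathsf D_vG&\ge2z_\tau x^2-C\mu|x|\sqrt{\kappa_a\cW_a(v)}-C\tau\mu M^{-1/2}\cW_a(v)\\
&\ge z_\tau x^2-C\big(\tau^2M^{-1}+\tau M^{-1/2}\big)\mu\cW_a(v)\ \ge\ z_\tau x^2-\tfrac12\tau\mu\cW_a(v),
\end{align*}
once $M$ is large enough. Lemma~\ref{lem:cone} and~\eqref{eq:ibp} now give
\[
\frac d{d\tau}F[\cH_\tau]=\frac2\tau\Cov\big(f,\,z_\tau X_a^2-\tfrac12\tau\mu\cW_a\big)\le\frac2\tau\Cov(f,G)\le C\ell_a^{1+H}.
\]
Integrate from a value of $\tau$ with $z_\tau\ge z$ up to $1$. The claim follows from Lemma~\ref{lem:mono}, because $Q_1\le Q+(M+1)\mu\cW_a$.
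\end{proof}

\begin{proposition}\label{prop:lower2}
For all $\delta\in(0,1]$, all $\Lambda\ge C$ and all $\eps>0$,
\[
\cB\ge\cR(\delta,\Lambda,\eps)-C\delta^{-1}\Lambda^{-1/6}.
\]
\end{proposition}

\begin{proof}
In the model $Q+\cE^K$, differentiation in $K$ gives
\[
-K\frac d{dK}F[Q+\cE^K]=\sum_aw_a(K\kappa_a)^{-q/2}\,\E\big[e^{-K\kappa_aX_a^2}\big]\Big(F[Q+\cE^K]-F[Q+K\kappa_aX_a^2+\cE^K]\Big).
\]
We have $1/R_{Q_\lambda}(X_a)\le Q_\lambda(\chi_a)$. So~\eqref{eq:mean} and Lemma~\ref{lem:W}(i) imply
\[
\E\big[e^{-K\kappa_aX_a^2}\big]\le(K\kappa_a)^{-1/2}\,\nu[Q_\lambda(\chi_a)]^{1/2}\le CK^{-1/4}.
\]
By Lemma~\ref{lem:sat} and~\eqref{eq:tangent}, the difference in parentheses is at most $CK^{2/3}\Cov(f,\cW_a)+C\ell_a^{1+H}$. We sum over $a$, using the last claim of Lemma~\ref{lem:W} and the bound $\sum_aw_a\ell_a^{qH+1+H}\le C$. This gives
\[
-K\frac d{dK}F[Q+\cE^K]\le CK^{-3/4}\big(K^{2/3}\Cov(f,\cS+t\cD)+1\big)\le C\delta^{-1}K^{-1/12},
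\]
since $\cS+t\cD\le Q/\delta$ and $\Cov(f,Q)\le2$. Integrating from $K$ to $\infty$, we obtain
\[
F[t\cD+\cE]\ge F[Q+\cE]\ge F[Q+\cE^K]-C\delta^{-1}K^{-1/12}.
\]

Next, condition on the atoms of the edges shorter than $\eps$, and replace their conductances by their means. By Proposition~\ref{prop:convex}, \eqref{eq:mean}, \eqref{eq:kb} and Lemma~\ref{lem:mono}, with $\Lambda=CK^{1/2}\ge1$,
\[
F[Q+\cE^K]\ge F[\delta\cS+\Lambda\cS_{<\eps}+2\Lambda t\cD+\cE_{\ge\eps}].
\]
Finally, $\cB\ge\limsup_nF[t\cD+\cE]$ for every $t$, by Lemma~\ref{lem:mono}. Let $n\to\infty$ and then $t\to0$, and apply Lemma~\ref{lem:aux}.
\end{proof}

\subsection{The upper bounds}

\subsubsection{Adding a weak Gaussian energy}\label{sec:delta}

The form $\delta\cS$ can be added at the price of a small change of temperature. The reason is that, once present, it bounds the variances and so makes the potential effectively stiff.

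\begin{lemma}\label{lem:delta}
There is a constant $C_0$ such that, for every linear form $L$ and every $\delta\in(0,1]$,
\[
F[(1+C_0\delta^{q/2})\cE]\le F[\delta\cS+\cE].
\]
Consequently $F[\cE]\le F[\delta\cS+\cE]+C\delta^{q/2}$.
\end{lemma}

\begin{proof}
For $\tau\in[0,\delta]$, let $\cH_\tau=\tau\cS+(1+C_0(\delta^{q/2}-\tau^{q/2}))\cE$. If $\Sigma\le(2\tau\cS)^{-1}$, then $\Sigma_{bb}\le C\ell_b^{2H}/\tau$ by Lemma~\ref{lem:sob}. Since $h_\infty'(\sigma)=c\sigma^{q/2-1}$, it follows that $\mathsf D_v\cE\ge c\tau^{1-q/2}\cS(v)$. For $C_0$ large enough, Lemma~\ref{lem:cone} gives
\[
\frac d{d\tau}F[\cH_\tau]=\Cov\big(f,\ \tfrac q2C_0\tau^{q/2-1}\cE-\cS\big)\ge0\qquad(\tau>0).
\]
As $F[\cH_\tau]$ is continuous at $\tau=0$, the first claim follows. For $\theta\ge1$, the real field with energy $\theta\cE$ is $\theta^{-1/q}$ times the field with energy $\cE$. The second claim follows because $|f(\theta^{-1/q}u)-f(u)|\le C(\theta-1)$.
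\end{proof}

\subsubsection{Choosing a range of scales}\label{sec:window}

\begin{proposition}\label{prop:upper}
For all $\delta\in(0,1]$ and $\Lambda>0$,
\[
\limsup_nF[\cE]\le\sup_{\eps>0}\cR(\delta,\Lambda,\eps)+C\delta^{q/2}.
\]
\end{proposition}

\begin{proof}
Fix an integer $m$. By Lemma~\ref{lem:aux}, we can choose successively $1=\eps_1>\eps_2>\dots>\eps_{m+1}>0$ such that the forms $\cS_i:=\cS_{[\eps_{i+1},\eps_i)}$ satisfy
\[
\limsup_nF[\delta\cS+\Lambda\cS_i+\cE_{\ge\eps_i}]\le\cR(\delta,\Lambda,\eps_i)+1/m,\qquad1\le i\le m .
\]
In the model $\delta\cS+\cE$, we have $\sum_i\Cov(f,\cS_i)\le\Cov(f,\cS)\le2/\delta$ by~\eqref{eq:tangent}. So for each $n$ there is an index $i\le m$ with $\Cov(f,\cS_i)\le2/(\delta m)$. For this index, \eqref{eq:tangent} and Lemma~\ref{lem:mono} give
\[
F[\delta\cS+\cE]-\frac{2\Lambda}{\delta m}\le F[\delta\cS+\Lambda\cS_i+\cE]\le F[\delta\cS+\Lambda\cS_i+\cE_{\ge\eps_i}].
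\]
Let $n\to\infty$ and then $m\to\infty$, and apply Lemma~\ref{lem:delta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Propositions~\ref{prop:upper} and~\ref{prop:lower2} give
\[
\limsup_nF[\cE]\le\cB+C\delta^{-1}\Lambda^{-1/6}+C\delta^{q/2}.
\]
Let $\Lambda\to\infty$ and then $\delta\to0$, so that $\limsup_nF[\cE]\le\cB$. We also have $\liminf_nF^\Z[\cE]\ge\cB$ by Proposition~\ref{prop:lower1}, and $F^\Z[\cE]\le F[\cE]$ by Lemma~\ref{lem:mono}.
\end{proof}

\section{The limiting process}

\subsection{Tightness and convergence}\label{sec:tight}

We apply Lemma~\ref{lem:delta} with $\delta=1$ and $L=\theta X_b$. In the model $\cS+\cE$, the variance of $X_b$ is at most $\frac12R_\cS(X_b)\le C\ell_b^{2H}$. Dividing by $\theta^2$, letting $\theta\to0$ and rescaling the field, we find that $\E[X_b^2]\le C\ell_b^{2H}$ for the real chain.

Since $q\ge1$, the real chain is log-concave, and so is the law of $X_b$. By Borell's lemma~\cite{Bor}, every log-concave variable $X$ satisfies $\E\exp(c|X|/\E[X^2]^{1/2})\le2$ for a universal $c>0$. With Lemma~\ref{lem:mono}(iii), applied to $\pm cX_b/\ell_b^H$, we obtain for both the real and the integer-valued chains
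\begin{equation}\label{eq:exp}
\E\exp\big(c|X_b|/\ell_b^H\big)\le4 .
\end{equation}
By Kolmogorov's criterion, the rescaled chains are tight in $C([-1,1])$.

Any subsequential limit $\Phi$ is symmetric, and satisfies the identities in (b) by Proposition~\ref{prop:main}. Applied to the multiples of $g$, these identities give the Laplace transform of $(\int g\Phi)^2$, hence the law of $\int g\Phi$. As $g$ is arbitrary, they determine the law of $\Phi$. They involve neither $\beta$, $J$ nor $\mathbb V$. This proves (b) and the convergence in (a). The asymptotics of the variance and the first bound in (c) follow from~\eqref{eq:exp}.

\subsection{The limit is not Gaussian}

We work with the real chain. Fix $x\in(-1,1)$ and $\theta>0$, put $d_0=d(x)/2$, and let $x_n$ be a vertex nearest to $x$. As in~\eqref{eq:surgery},
\[
\sum_{\ell_b<\eps}\lambda_bX_b^2\le\sum_eT_e\,nX_e^2,\qquad T_e:=\sum_{b:\,e\in[b],\ \ell_b<\eps}\ell_b\lambda_b .
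\]
By~\eqref{eq:count2}, we may fix $\eps$, independently of $n$, so that $\nu_0(T_e>\theta)\le d_0/8$. With $\nu_0$-probability at least $1/2$, the bonds with $T_e>\theta$ then have total length at most $d_0/2$. In that case, for large $n$, the remaining bonds have total length at least $d_0/2$ on each of the two arcs from the root to $x_n$. Let $v$ increase from $0$ to $1$ along each arc, with constant slope on the remaining bonds and slope $0$ on the others. Then $v(x_n)=1$ and $\sum_{\ell_b<\eps}\lambda_bX_b(v)^2\le4\theta/d_0$.

Under $\nu_0$, the sum $\sum_{\ell_b\ge\eps}\lambda_b$ is independent of this event, and its parameter is bounded in $n$. It is therefore at most $\theta$ with probability bounded from below. When both events occur, $Q_\lambda(v)\le5\theta/d_0$, so the conditional variance of $u(x_n)$ is at least $d_0/(10\theta)$. This last property is decreasing in $\lambda$. It thus has $\nu$-probability at least some $p>0$ which does not depend on $n$. Letting $n\to\infty$, we get, with $Y$ a standard Gaussian variable,
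\[
\Pp(|\Phi(x)|\ge z)\ge p\,\Pp\big(Y^2\ge10\theta z^2/d_0\big)\qquad\text{for all }z>0 .
\]
Hence $\liminf_{z\to\infty}z^{-2}\ln\Pp(|\Phi(x)|\ge z)\ge-5\theta/d_0$. As $\theta$ is arbitrary, this completes the proof of Theorem~\ref{thm}.\qed

\subsection{The tangent process}

\begin{proof}[Proof of Corollary~\ref{cor}]
For an interval $I=(x_0-r,x_0+r)$, let $\Phi_I(x):=r^H\Phi((x-x_0)/r)$, extended by $0$. By Theorem~\ref{thm}, $\Phi_I$ is the limit as $k\to\infty$ of $\beta^{1/q}k^{-H}\varphi(k\,\cdot)$, where $\varphi$ is the real chain of length $\lfloor kr\rfloor$ centred at $\lfloor kx_0\rfloor$.

If $\overline I\subset I'$, then for large $k$ the first chain is obtained from the second by conditioning some heights to vanish. By Lemma~\ref{lem:mono}(ii), $|L(\Phi_I)|$ is stochastically smaller than $|L(\Phi_{I'})|$ for every finite linear combination $L$ of point values. The processes $\Phi_I-\Phi_I(0)$ are symmetric, and they are tight by Theorem~\ref{thm}(c). They therefore converge to one and the same process $\Xi$ along every sequence of intervals whose endpoints tend to $-\infty$ and $+\infty$.

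Translations and dilations preserve such sequences, so $\Xi$ has stationary increments and is $H$-self-similar. The choice $I=\eps^{-1}(-1-x,1-x)$ gives the stated convergence. Finally, the choice $I=(0,2)$ shows that $|\Xi(1)|$ stochastically dominates $|\Phi(0)|$, whose tail is heavier than that of any Gaussian variable.
\end{proof}

\end{document}
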